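\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ve}{\varepsilon}

\title{Unsolvable Local Equivalence Problems\\ for Lie Pseudo-Groups and Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
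\maketitle

\begin{abstract}
We prove that no algorithm decides whether two transitive Lie pseudo-groups are isomorphic in Cartan's sense, and that no algorithm decides whether two systems of partial differential equations are absolutely equivalent, that is, related by an invertible differential substitution. Neither result depends on singular points. The pseudo-groups have first order polynomial determining equations. The systems are linear, have four independent variables, and are either equivalent everywhere or equivalent nowhere. We also construct one transitive Lie pseudo-group under which the equivalence of two algebraic surfaces at a prescribed point is undecidable. In each case a single one-parameter family of pairs suffices.

\medskip\noindent
\emph{Key words:} Lie pseudo-groups; equivalence problems; absolute equivalence; undecidability.

\noindent
\emph{2020 Mathematics Subject Classification:} 58H05; 53A55; 58A15; 03D35.
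\end{abstract}

\section{Introduction}

In Lie's theory, two finite-dimensional groups are locally isomorphic exactly when their structure constants differ by a change of basis, and this can be tested by elimination. \'Elie Cartan extended the structure theory to infinite Lie pseudo-groups in 1904, \cite{C04}, and his method of equivalence grew out of that work. In the infinite case the structure equations change when the action is prolonged. Cartan therefore called two pseudo-groups \emph{isomorphic} when they become conjugate after suitable prolongations. The corresponding notion for differential equations was studied by Hilbert, \cite{H12}, and by Cartan, \cite{C14}, who named it \emph{absolute equivalence}: two systems are identified when an invertible substitution, involving any finite number of derivatives, carries the solutions of one to the solutions of the other. It is also known as Lie--B\"acklund equivalence and, in control theory, as equivalence by endogenous dynamic feedback, \cite{FLMR}.

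Cartan's method has since been made increasingly constructive. The equivariant moving frames of Fels and Olver, \cite{FO}, were extended to freely acting pseudo-groups by Olver and Pohjanpelto, \cite{OP}. Valiquette, \cite{V}, introduced partial moving frames in order to treat non-free actions, and described the solution of the local equivalence problem of submanifolds in terms of signatures. Later work includes the global Lie--Tresse theorem of Kruglikov and Lychagin, \cite{KL}, Arnaldsson's involutive moving frames, \cite{A}, and the recursive implementation of Olver and Valiquette, \cite{OV}. These methods have two restrictions in common. The pseudo-group of admissible transformations, and with it their order, is fixed in advance, and one works at jets where certain ranks are constant. A complete solution of Cartan's equivalence problems would have to remove both restrictions.

In this paper we show that neither restriction can be removed. We fix a set $K\subset\N$ for which membership is undecidable, and construct three families of pairs depending polynomially on a real parameter $\lambda$. In Section~\ref{sec:groups} we obtain two transitive Lie pseudo-groups which are isomorphic if and only if $\lambda\in K$ (Theorem~\ref{thm:groups}). In Section~\ref{sec:absolute} we obtain two linear systems in four independent variables which are absolutely equivalent if and only if $\lambda\in K$ (Theorem~\ref{thm:absolute}). When $\lambda\notin K$, even nonlinear smooth substitutions that move the independent variables are excluded, near every point. Thus Cartan's isomorphism problem and the problem of absolute equivalence are algorithmically unsolvable, and this happens for objects that have no singular points. In Section~\ref{sec:submanifolds} we return to the setting of \cite{V}. We obtain two surfaces which are equivalent at a prescribed point, under a fixed transitive pseudo-group, if and only if $\lambda\notin K$ (Theorem~\ref{thm:surfaces}).

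Undecidable questions about the \emph{solutions} of differential equations have long been known. Adler, \cite{Ad}, and Denef and Lipshitz, \cite{DL}, derived such results from Hilbert's tenth problem, and Abramov and Petkov\v sek, \cite{AP}, showed that the existence of polynomial solutions of linear partial differential equations is undecidable. The simulation of Minsky's machines by modules is a standard technique for algorithmic problems in algebra, \cite{KS}, and Umirbaev, \cite{U}, applied it to differential polynomials. Section~\ref{sec:machines} is a version of these ideas, and Theorem~\ref{thm:surfaces} is a geometric counterpart of the Denef--Lipshitz theorem. Such arguments depend on a singular point or on a global requirement like polynomiality, and so do not apply directly to local questions at regular points. To the best of our knowledge, Theorems~\ref{thm:groups} and~\ref{thm:absolute} are new. Their proofs encode a polynomial solution as the splitting of an extension of modules that every equivalence must respect. In Theorem~\ref{thm:absolute}, polynomiality is forced by an auxiliary constant coefficient equation together with the finite order of the substitution. In the opposite direction, Tsai and Walther, \cite{TW}, gave an isomorphism test for holonomic modules over the Weyl algebra. Our modules are not holonomic.

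\begin{Remark}
Pseudo-groups are real analytic, as in \cite[Definition~2.1]{V}. All non-equivalence proofs use only Taylor series, so they exclude smooth equivalences as well. We write $\N=\{0,1,2,\ldots\}$. For $\lambda\in\N$, every object below is given by polynomial equations with rational coefficients that can be written down from $\lambda$.
\end{Remark}

\begin{Remark}
Our systems have many dependent variables, their number being proportional to the size of a universal counter machine. We do not settle absolute equivalence at regular points in fewer than four independent variables. In particular, we prove nothing about underdetermined ordinary differential equations, the case considered in \cite{C14,H12}.
\end{Remark}

\section{Counter machines}\label{sec:machines}

We begin by translating the halting problem into two linear differential systems in the variables $x=(x_1,x_2)$. We write $\partial_i=\partial/\partial x_i$.

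\begin{Definition}
A \emph{two-counter machine} has states $0,\ldots,N$, where $N\geq1$ is the halting state. Each state $j<N$ refers to a counter $i=i(j)\in\{1,2\}$ and carries one of two instructions:
\begin{description}
\item[(I)] add one to counter $i$ and go to state $j'$;
\item[(T)] if counter $i$ is zero go to state $j'$, and otherwise subtract one from it and go to state $j''$.
\end{description}
A \emph{configuration} is a pair $\kappa=(j,\alpha)$ with $\alpha\in\N^2$. For $j<N$ its successor is denoted by $\kappa^+$. We say that $\kappa$ \emph{halts} if the computation starting from it reaches state $N$.
\end{Definition}

By Minsky's theorem, \cite[Chapter~14]{M}, there is a two-counter machine for which the set
\[
K=\{n\in\N : (0,(n,0))\text{ halts}\}
\]
is not recursive. We fix such a machine. Let $I$ and $T$ be the sets of states of the two types. Let $\chi(\kappa)=0$ if $\kappa$ halts and $\chi(\kappa)=1$ otherwise. Then $\chi(\kappa)=\chi(\kappa^+)$, and $\chi$ vanishes in state $N$.

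\subsection{Polynomial solutions}

Let $e_0,\ldots,e_{N-1}$ be the standard basis of $\R^N$, and put $e_N=0$. For $\lambda\in\R$ consider the following system in the scalar unknowns $f_j$ ($j<N$), $f_j^0$ ($j\in T$), $g_0$, $g_1$, $g_2$:
\begin{gather}
\sum_{j\in I}f_j\,(e_j-x_ie_{j'})+\sum_{j\in T}\big[f_j\,(x_ie_j-e_{j''})+f_j^0\,(e_j-e_{j'})\big]=g_0e_0,
\qquad \partial_if_j^0=0\quad(j\in T),\label{machine}\\
\partial_2g_0=0,\qquad \partial_1g_0=g_1,\qquad x_1g_1=\lambda g_0,\qquad g_0-(x_1-1)g_2=1.\label{input}
\end{gather}
We abbreviate it as
\begin{equation}\label{Rfc}
Rf=c.
\end{equation}
Here $f$ is the vector of all $a$ unknowns, $c\in\mathbb{Z}^b$ is constant, and $R=R_\lambda$ is a $b\times a$ matrix. Its entries are linear combinations of $1,x_1,x_2,\partial_1,\partial_2$ with coefficients in $\mathbb{Z}[\lambda]$.

\begin{Lemma}\label{lem:poly}
The system \eqref{Rfc} has a polynomial solution if and only if $\lambda\in K$.
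\end{Lemma}

\begin{proof}
The first three equations of \eqref{input} say that $g_0$ is a homogeneous polynomial of degree $\lambda$ in $x_1$ alone, or zero. The last one says that $g_0=1$ at $x_1=1$. Hence \eqref{input} has a polynomial solution exactly when $\lambda\in\N$, and then $g_0=x_1^\lambda$.

To a configuration $\kappa=(j,\alpha)$ associate $[\kappa]=x^\alpha e_j\in\R[x]^N$. As $f_j$ and $f_j^0$ range over the polynomials with $\partial_if_j^0=0$, the left-hand side of the first equation in \eqref{machine} ranges over the span $W$ of all differences $[\kappa]-[\kappa^+]$. We must therefore decide whether $[\kappa_0]\in W$, where $\kappa_0=(0,(\lambda,0))$. If $\kappa_0$ halts, the differences along its computation add up to $[\kappa_0]$. If it does not, the linear functional $[\kappa]\mapsto\chi(\kappa)$ vanishes on $W$ and equals $1$ on $[\kappa_0]$.
\end{proof}

\subsection{Power series solutions}

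The second system has unknowns $\varphi_j$ ($j<N$), $\psi_j$ ($j\in T$), $\eta_1$, $\eta_2$. With the convention $\varphi_N=0$, it reads
\begin{gather}
\varphi_j=\partial_i\varphi_{j'}\quad(j\in I),\qquad
\partial_i\varphi_j=\varphi_{j''},\quad \varphi_j-\varphi_{j'}=x_i\psi_j\quad(j\in T),\label{dual1}\\
(1-x_1)\big[\varphi_0-(x_1\partial_1-\lambda)\eta_1-x_2\eta_2\big]=1.\label{dual2}
\end{gather}

\begin{Lemma}\label{lem:series}
If $\lambda\notin K$, the system \eqref{dual1}, \eqref{dual2} has an analytic solution near the origin. If $\lambda\in K$, it has no formal solution at the origin. In that case finitely many of the equations for the Taylor coefficients are already inconsistent.
\end{Lemma}

\begin{proof}
Put $\varphi(j,\alpha)=\partial^\alpha\varphi_j(0)$. The equations \eqref{dual1} hold for suitable $\psi_j$ exactly when $\varphi(\kappa)=\varphi(\kappa^+)$ for all $\kappa$. Let $\eta_{1,k}$ be the coefficient of $x_1^k$ in $\eta_1$. Then \eqref{dual2} holds for a suitable $\eta_2$ exactly when
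\begin{equation}\label{coef}
\frac{\varphi(0,(k,0))}{k!}-(k-\lambda)\,\eta_{1,k}=1\qquad\text{for all }k\in\N.
\end{equation}
If $\lambda\in K$, the finitely many equations along the halting computation give $\varphi(0,(\lambda,0))=0$. This contradicts \eqref{coef} for $k=\lambda$.

If $\lambda\in\N\setminus K$, take $\varphi(\kappa)=\lambda!\,\chi(\kappa)$. If $\lambda\notin\N$, take $\varphi(\kappa)=0$. In both cases the $\varphi_j$ are entire, and \eqref{coef} is solved by a bounded sequence $\eta_{1,k}$. Thus $\eta_1$ converges. The series $\psi_j$ and $\eta_2$ are obtained from convergent series by division by a coordinate, so they converge too.
\end{proof}

\section{Isomorphism of Lie pseudo-groups}\label{sec:groups}

\subsection{Holoedric prolongations}

The \emph{formal Lie algebra} of a Lie pseudo-group at a point is the projective limit of the spaces of jets of its infinitesimal generators at that point, with the projective limit topology. For a transitive pseudo-group it is independent of the point up to isomorphism. We refer to \cite{GS,SS} for this formulation of Cartan's structure theory.

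\begin{Definition}
Let $\widetilde\G$ and $\G$ be Lie pseudo-groups on $\widetilde M$ and $M$, and let $\pi\colon\widetilde M\to M$ be a surjective submersion. We call $\widetilde\G$ a \emph{holoedric prolongation} of $\G$ if its elements project locally to elements of $\G$, and if $\pi$ induces isomorphisms of the formal Lie algebras. Two Lie pseudo-groups are \emph{isomorphic} if they have holoedric prolongations that are locally conjugate.
\end{Definition}

Isomorphic transitive pseudo-groups thus have topologically isomorphic formal Lie algebras. This necessary condition is all we shall use to exclude an isomorphism.

\subsection{Pseudo-groups over the Heisenberg group}

Let $H=\R^5$, with points $\xi=(p,q,z)\in\R^2\times\R^2\times\R$ and group law
\[
(p^0,q^0,z^0)\cdot(p,q,z)=(p^0+p,\ q^0+q,\ z^0+z+p^0\cdot q).
\]
Its Lie algebra $\h$ of left-invariant vector fields has the basis
\[
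P_i=\partial_{p_i},\qquad Q_i=\partial_{q_i}+p_i\partial_z,\qquad Z=\partial_z,
\]
whose only nonzero brackets are $[P_i,Q_i]=Z$. Let $\widehat R$ be the matrix obtained from $R$ by replacing $x_i$ with $Q_i$ and $\partial_i$ with $P_i$. For $\ve\in\{0,1\}$ consider the left-invariant first order system
\begin{equation}\label{heis}
P_1v=P_2v=(Z-1)v=0,\qquad (Z-1)y=\widehat Rw-\ve\,c\,v
\end{equation}
for a function $h=(v,w,y)\colon H\to\R\times\R^a\times\R^b$.

The first three equations give $v=e^z\phi(q)$, and the last is an ordinary differential equation in $z$ for $y$. Hence the data $\phi$, $w$ and $y|_{z=0}$ are free, and \eqref{heis} is formally integrable. Truncating these data shows that every finite jet of a formal solution is the jet of an analytic solution.

\begin{Definition}
Let $\G^\ve_\lambda$ be the pseudo-group on $M=H\times\R^{1+a+b}$ consisting of the local transformations
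\begin{equation}\label{action}
(\xi,u)\longmapsto\big(g\cdot\xi,\ u+h(\xi)\big),
\end{equation}
where $g\in H$ and $h$ is a local analytic solution of \eqref{heis}.
\end{Definition}

These maps are closed under composition and inversion because \eqref{heis} is linear and left-invariant. They act transitively because $h(\xi)$ can be prescribed at a point. A map $(\xi,u)\mapsto(\Xi,\Upsilon)$ is locally of the form \eqref{action} exactly when $\Xi$ is independent of $u$ and preserves $P_i,Q_i,Z$, while $\Upsilon-u$ is independent of $u$ and satisfies \eqref{heis}. Thus $\G^\ve_\lambda$ is a transitive Lie pseudo-group of order one. Its determining equations are polynomial, with coefficients in $\mathbb{Z}[\lambda]$.

\begin{Proposition}\label{prop:common}
If \eqref{Rfc} has a polynomial solution, then $\G^0_\lambda$ and $\G^1_\lambda$ have a common transitive holoedric prolongation.
\end{Proposition}

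\begin{proof}
Let $f=\sum_{|\alpha|\leq d}f_\alpha x^\alpha$ be a solution, with $f_\alpha\in\R^a$. If $v$ satisfies the first three equations of \eqref{heis}, then $P_if(Q)v=(\partial_if)(Q)v$. Therefore $\widehat Rf(Q)v=cv$. It follows that $(v,w,y)$ solves \eqref{heis} with $\ve=1$ if and only if $(v,w-f(Q)v,y)$ solves it with $\ve=0$.

Replace the coordinate $v$ on $M$ by coordinates $v_\alpha$, $|\alpha|\leq d$. Prolong $\G^1_\lambda$ by letting \eqref{action} add $(Q^\alpha v)(\xi)$ to $v_\alpha$, where $v$ is the first component of $h$. The result is a Lie pseudo-group. It is transitive, since the values $Q^\alpha v=e^z(\partial_q+p)^\alpha\phi$ at a point are arbitrary. The two projections
\[
(\xi,v_\alpha,w,y)\mapsto(\xi,v_0,w,y),\qquad
(\xi,v_\alpha,w,y)\mapsto\Big(\xi,v_0,w-\sum f_\alpha v_\alpha,y\Big)
\]
carry it to $\G^1_\lambda$ and $\G^0_\lambda$, respectively. Each is bijective on the pairs $(g,h)$, and likewise on the formal Lie algebras.
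\end{proof}

\subsection{Formal Lie algebras}

Let $F^\ve$ be the space of formal solutions of \eqref{heis} at the identity $e\in H$. The formal Lie algebra of $\G^\ve_\lambda$ is the semidirect product
\[
\fL^\ve=\h\ltimes F^\ve,
\]
where $F^\ve$ is abelian and $X\in\h$ acts on it as the right-invariant field $X^r$ with the same value at $e$. Accordingly, $\h$ carries the bracket of right-invariant fields here. This differs from the previous bracket by a sign and has the same automorphisms.

Let $U$ be the enveloping algebra of left-invariant differential operators, and $U_k$ the subspace of operators of order at most $k$. Let $E^\ve$ be the left $U$-module generated by the components of $v,w,y$, subject to the relations \eqref{heis}. The pairing
\[
\langle h,m\rangle=(mh)(e)
\]
identifies $F^\ve$ with the dual of $E^\ve$, and $E^\ve$ with the continuous dual of $F^\ve$. Since $X^r$ commutes with $U$, we have
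\begin{equation}\label{dualaction}
\langle X^rh,m\rangle=\langle h,Xm\rangle.
\end{equation}

By the Poincar\'e--Birkhoff--Witt theorem, the module
\[
V=U/(UP_1+UP_2+U(Z-1))
\]
is the polynomial ring $\R[x_1,x_2]$, on which $Q_i,P_i,Z$ act as $x_i,\partial_i,1$. Since $Z-1$ is central and not a zero divisor, the last relations in \eqref{heis} give an exact sequence
\begin{equation}\label{exact}
0\longrightarrow V\oplus U^a\longrightarrow E^\ve\longrightarrow\big(U/U(Z-1)\big)^b\longrightarrow0.
\end{equation}
Here $V$ is generated by $v$, and $U^a$ by the components of $w$.

\begin{Lemma}\label{lem:intrinsic}
The ideal $F^\ve$ consists of the elements of $\fL^\ve$ whose adjoint action has finite rank. The submodule $V$ consists of those $m\in E^\ve$ for which $\dim U_km=O(k^2)$.
\end{Lemma}

\begin{proof}
The adjoint action of an element of $F^\ve$ vanishes on $F^\ve$, which has codimension five. An element with component $X\neq0$ in $\h$ acts on $F^\ve$ as $X^r$. By \eqref{dualaction} this is the transpose of multiplication by $X$ on $E^\ve$. That multiplication is injective on $U^a$, so it has infinite rank.

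The growth bound clearly holds on $V=\R[x_1,x_2]$. If $m\notin V$, then by \eqref{exact} either $m$ has a nonzero image in $(U/U(Z-1))^b$, or it lies in $V\oplus U^a$ and has a nonzero image in $U^a$. The rings $U/U(Z-1)$ and $U$ are domains, the first being the Weyl algebra in two variables. Hence $\dim U_km\geq\binom{k+4}{4}$.
\end{proof}

\begin{Proposition}\label{prop:noniso}
If $\fL^0$ and $\fL^1$ are isomorphic as topological Lie algebras, then \eqref{Rfc} has a polynomial solution.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:intrinsic}, an isomorphism $\fL^1\to\fL^0$ maps $F^1$ onto $F^0$. It therefore induces an automorphism $\theta$ of $\h$. By \eqref{dualaction}, its transpose is a linear bijection $\iota\colon E^0\to E^1$ with
\[
\iota(\theta(X)m)=X\iota(m).
\]
As $\theta$ preserves every $U_k$, the second part of Lemma~\ref{lem:intrinsic} gives $\iota(V)=V$.

In $E^0$ no relation couples $v$ to $w$ and $y$, so $V$ has a complementary submodule. Its image under $\iota$ is a complementary submodule of $V$ in $E^1$. We thus have a $U$-linear projection $r\colon E^1\to V=\R[x_1,x_2]$ with $r(v)=1$. Apply $r$ to the relation $(Z-1)y=\widehat Rw-cv$. Since $Z-1$ annihilates $V$, we obtain $R\,r(w)=c$.
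\end{proof}

Lemma~\ref{lem:poly} and Propositions~\ref{prop:common} and~\ref{prop:noniso} give our first main result.

\begin{Theorem}\label{thm:groups}
The transitive Lie pseudo-groups $\G^0_\lambda$ and $\G^1_\lambda$ are isomorphic if and only if $\lambda\in K$. The same holds for their formal Lie algebras. Consequently, no algorithm decides whether two transitive Lie pseudo-groups, given by formally integrable first order polynomial determining equations over $\mathbb{Q}$, are isomorphic.
\end{Theorem}

\section{Absolute equivalence}\label{sec:absolute}

\subsection{Differential substitutions}

Let $\Sigma$ be a system of differential equations for a function $u(\xi)$, and let $\Sigma^\infty\subset\mathrm{J}^\infty$ be its infinite prolongation. A \emph{differential substitution} of order $k$ near a point of $\Sigma^\infty$ is a smooth map
\[
\Phi\colon\qquad \bar\xi=\Xi\big(\xi,u^{(k)}\big),\qquad \bar u=\Upsilon\big(\xi,u^{(k)}\big),
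\]
defined near the $k$-jet of that point, such that the matrix of total derivatives of $\Xi$ is invertible. It has a prolongation $\Phi^\infty$ to infinite jets.

\begin{Definition}\label{def:abs}
Two systems $\Sigma$ and $\overline\Sigma$ are \emph{absolutely equivalent} near a pair of points of $\Sigma^\infty$ and $\overline\Sigma{}^\infty$ if there are differential substitutions $\Phi$ and $\Psi$ whose prolongations restrict to mutually inverse maps between neighborhoods of these points. The \emph{order} of the equivalence is the larger of the orders of $\Phi$ and $\Psi$.
\end{Definition}

In Section~\ref{sec:groups}, polynomials appeared because a Lie algebra isomorphism acts through invariant operators. A substitution may have arbitrary functions as coefficients, so a different mechanism is needed. We take four independent variables $\xi=(x_1,x_2,s,t)$ and introduce the operator
\[
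L=\partial_s+\partial_t\partial_1+\partial_t^2\partial_2.
\]
For $\ve\in\{0,1\}$, let $\Sigma^\ve_\lambda$ be the linear system
\begin{equation}\label{sigma}
\partial_1v=\partial_2v=\partial_sv=0,\qquad Lw=0,\qquad \partial_ty=Rw-\ve\,c\,v
\end{equation}
for $u=(v,w,y)\in\R\times\R^a\times\R^b$. Here $L$ acts on each component of $w$.

We call the following derivatives \emph{parametric}: the $\partial_t^kv$, the derivatives of $w$ not involving $\partial_s$, and the derivatives of $y$ not involving $\partial_t$. Modulo \eqref{sigma}, every derivative of $u$ is a finite linear combination of parametric ones, with polynomial coefficients. Given arbitrary polynomials $v(t)$, $w_0(x,t)$ and $y_0(x,s)$, the formulas
\begin{equation}\label{solutions}
w=\exp\big(-(s-s_0)(\partial_t\partial_1+\partial_t^2\partial_2)\big)w_0,\qquad
y=y_0+\int_{t_0}^t(Rw-\ve cv)\,dt
\end{equation}
define a polynomial solution. So the parametric derivatives are free coordinates on the infinite prolongation over every point of $\R^4$. In particular, there are no integrability conditions and no singular points, and the jets of polynomial solutions are dense.

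\begin{Proposition}\label{prop:subst}
If \eqref{Rfc} has a polynomial solution, then $\Sigma^0_\lambda$ and $\Sigma^1_\lambda$ are related on all of $\R^4$ by an invertible linear substitution with polynomial coefficients that fixes the independent variables.
\end{Proposition}

\begin{proof}
The operators
\[
Y_1=x_1-s\,\partial_t,\qquad Y_2=x_2-x_1\partial_t
\]
commute with each other and with $L$. Let $f$ be a polynomial solution. Write $f(Y_1,Y_2)=f(x)+\partial_tB$, where $B$ is a vector of polynomials in $x_1,x_2,s,\partial_t$. For $v=v(t)$ we have $Lv=0$, and hence
\[
L\,f(Y)v=0,\qquad R\,f(Y)v=cv+\partial_t(RBv).
\]
Therefore the triangular substitution
\[
\bar v=v,\qquad \bar w=w-f(Y)v,\qquad \bar y=y-RBv
\]
maps the solutions of $\Sigma^1_\lambda$ onto those of $\Sigma^0_\lambda$. Its inverse is obtained by reversing the two signs.
\end{proof}

\begin{Example}
For $\lambda\in K$, the component $g_0=x_1^\lambda$ of $f$ contributes the operator $(x_1-s\partial_t)^\lambda$ to this substitution. A configuration $(j,\alpha)$ visited by the machine contributes a term of order about $\alpha_1+\alpha_2$. The order of the substitution thus records the size of the counters during the computation.
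\end{Example}

\subsection{Linearization}

Fix a point $\xi_0\in\R^4$. Let $\cO$ be the ring of formal power series at $\xi_0$, and $\D$ the ring of linear differential operators with coefficients in $\cO$. Let $\E^\ve$ be the left $\D$-module generated by the components of $v,w,y$, subject to \eqref{sigma}. Each element of $\E^\ve$ can be applied to a solution of $\Sigma^\ve_\lambda$, and the result is a power series.

\begin{Lemma}\label{lem:basis}
The parametric derivatives form an $\cO$-basis of $\E^\ve$. An element of $\E^\ve$ that annihilates all polynomial solutions is zero.
\end{Lemma}

\begin{proof}
We know that the parametric derivatives $\mu$ span $\E^\ve$. It suffices to show that a finite sum $m=\sum g_\mu\mu$, with $g_\mu\in\cO$ not all zero, cannot annihilate all polynomial solutions. Let $d$ be the least order of vanishing of the $g_\mu$ at $\xi_0$. Choose $\beta$ with $|\beta|=d$ such that some $\partial^\beta g_\mu(\xi_0)$ is nonzero. For a solution $u$, Leibniz's rule gives
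\[
\partial^\beta(mu)(\xi_0)=\sum\partial^\beta g_\mu(\xi_0)\,(\mu u)(\xi_0).
\]
By \eqref{solutions}, the finitely many numbers $(\mu u)(\xi_0)$ that occur here can be prescribed freely. So the sum is nonzero for some polynomial solution.
\end{proof}

\begin{Lemma}\label{lem:linearize}
Suppose that $\Sigma^1_\lambda$ and $\Sigma^0_\lambda$ are absolutely equivalent, with order $k$, near points lying over $\xi_0$ and $\bar\xi_0$. Then, after an arbitrarily small change of $\bar\xi_0$, there is a formal change of coordinates identifying the rings $\D$ at the two points, under which $\E^0$ and $\E^1$ are isomorphic. The isomorphism and its inverse are given by operators of order at most $k$.
\end{Lemma}

\begin{proof}
Let $\Phi$ map $\Sigma^1_\lambda$ to $\Sigma^0_\lambda$, with inverse $\Psi$. By density we may assume that the point over $\xi_0$ is the jet of a polynomial solution $u$. Then $\Phi$ transforms $u$ into a smooth local solution $\bar u$ of $\Sigma^0_\lambda$. The map $X(\xi)=\Xi(\xi,u^{(k)}(\xi))$ is a local diffeomorphism, and we use it to identify neighborhoods of $\xi_0$ and $\bar\xi_0=X(\xi_0)$.

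Let $\phi$ be a smooth solution of $\Sigma^1_\lambda$ near $\xi_0$. For small $\delta$, the substitution $\Phi$ transforms $u+\delta\phi$ into a solution $\bar u_\delta$ of $\Sigma^0_\lambda$, defined on a fixed neighborhood of $\bar\xi_0$. Since that system is linear, $\mathcal A\phi=\partial_\delta\bar u_\delta|_{\delta=0}$ is also a solution. Explicitly,
\[
(\mathcal A\phi)\circ X=\Upsilon_*\phi-\sum_j\Big(\frac{\partial\bar u}{\partial\bar\xi^j}\circ X\Big)\,\Xi^j_*\phi,
\]
where the asterisk denotes linearization at $u$. Thus $\mathcal A$ is a linear differential operator of order at most $k$.

In the same way, linearizing $\Psi$ at $\bar u$ gives an operator $\mathcal B$ that maps solutions of $\Sigma^0_\lambda$ to solutions of $\Sigma^1_\lambda$. The corresponding change of coordinates is $X^{-1}$. Differentiating the identities $\Psi^\infty\Phi^\infty=\mathrm{id}$ and $\Phi^\infty\Psi^\infty=\mathrm{id}$ along such families shows that $\mathcal{BA}$ and $\mathcal{AB}$ act as the identity on solutions.

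Now replace the coefficients by their Taylor series. By Lemma~\ref{lem:basis}, the assignments $\bar u\mapsto\mathcal Au$ and $u\mapsto\mathcal B\bar u$ on generators respect the defining relations, and they define mutually inverse homomorphisms $\E^0\to\E^1$ and $\E^1\to\E^0$.
\end{proof}

\subsection{The canonical submodule}

Let $\cN\subset\E^\ve$ be the submodule generated by $v$. It has the $\cO$-basis $\partial_t^kv$, $k\geq0$. For $m\in\E^\ve$, let $\rho_m(k)$ be the rank of the $\cO$-module spanned by the $\partial^\beta m$ with $|\beta|\leq k$. This function is unchanged by a formal change of coordinates.

\begin{Lemma}\label{lem:growth}
An element $m\in\E^\ve$ lies in $\cN$ if and only if $\rho_m(k)=O(k)$.
\end{Lemma}

\begin{proof}
The bound is clear on $\cN$. Let $\E'$ be the submodule generated by $v$ and $w$. By Lemma~\ref{lem:basis}, $\E'/\cN$ is a free module over the domain $\cO[\partial_1,\partial_2,\partial_t]$, and $\E^\ve/\E'$ is a free module over the domain $\cO[\partial_1,\partial_2,\partial_s]$. If $m\notin\cN$, then $m$ has a nonzero image in one of these two modules. Its derivatives in the three corresponding directions are then linearly independent over $\cO$, so $\rho_m(k)\geq\binom{k+3}{3}$.
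\end{proof}

The role of $L$ is explained by the next lemma. It turns finite order in $\partial_t$ into polynomial dependence on $x$.

\begin{Lemma}\label{lem:finite}
Let $n=n_0+n_1\tau+\cdots+n_d\tau^d$, where the $n_l$ are formal power series in $(x_1,x_2,s)$ at some point. If
\begin{equation}\label{rigid}
(\partial_s+\tau\partial_1+\tau^2\partial_2)\,n=0,
\end{equation}
then the $n_l$ are polynomials. Their degrees are bounded by a number that can be computed from $d$.
\end{Lemma}

\begin{proof}
Comparing powers of $\tau$ turns \eqref{rigid} into a constant coefficient system $\sigma(\partial)(n_0,\ldots,n_d)^{\mathsf T}=0$. For $\zeta\in\mathbb{C}^3$, the matrix $\sigma(\zeta)$ represents multiplication by $\zeta_s+\tau\zeta_1+\tau^2\zeta_2$ on polynomials in $\tau$ of degree at most $d$. It is therefore injective whenever $\zeta\neq0$. By the Nullstellensatz, the ideal generated by its maximal minors contains all monomials of some degree $D$, and $D$ can be found by linear algebra. By Cramer's rule, each maximal minor of $\sigma(\partial)$ annihilates each $n_l$. Hence all derivatives of $n_l$ of order $D$ vanish.
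\end{proof}

\begin{Proposition}\label{prop:converse}
If $\Sigma^0_\lambda$ and $\Sigma^1_\lambda$ are absolutely equivalent near some pair of points, then \eqref{Rfc} has a polynomial solution. Its degree is bounded by a computable function of the order of the equivalence.
\end{Proposition}

\begin{proof}
Let $k$ be the order, and let $\iota\colon\E^0\to\E^1$ be the isomorphism of Lemma~\ref{lem:linearize}. By Lemma~\ref{lem:growth}, it maps the submodule $\cN$ of $\E^0$ onto the submodule $\cN$ of $\E^1$. Denote the generators of $\E^0$ by $\bar v,\bar w,\bar y$. There is a $\D$-linear projection $\mathrm{pr}$ of $\E^0$ onto its submodule $\cN$, which fixes $\bar v$ and annihilates $\bar w$ and $\bar y$. Hence
\[
r=\iota\circ\mathrm{pr}\circ\iota^{-1}\colon\ \E^1\longrightarrow\cN
\]
is a $\D$-linear projection, and $r(v)=v$.

Every element of $\cN$ can be written uniquely as $\sum_l\partial_t^l(g_lv)$ with $g_l\in\cO$. We identify it with the polynomial $\sum_lg_l\tau^l\in\cO[\tau]$. Under this identification $\partial_t$ acts as multiplication by $\tau$, while $\partial_1,\partial_2,\partial_s,x_1,x_2$ act on the coefficients $g_l$ in the usual way. Put $n=r(w)$ and $n'=r(y)$. Applying $r$ to \eqref{sigma} gives
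\begin{equation}\label{retract}
(\partial_s+\tau\partial_1+\tau^2\partial_2)\,n=0,\qquad \tau n'=Rn-c.
\end{equation}
These equations contain no derivative with respect to $t$, so we may set $t=t_0$, the $t$-coordinate of $\xi_0$. By Lemma~\ref{lem:finite}, $n$ is then a polynomial in $x_1,x_2,s,\tau$. Setting also $\tau=0$ and $s=s_0$, we obtain a polynomial vector $f(x)$, and the second equation in \eqref{retract} becomes $Rf=c$.

It remains to bound the degree. The element $\iota(\bar v)\in\cN$ is an operator of order at most $k$ applied to $u$. Reduction to parametric derivatives produces no derivative of $v$ of order greater than $k$, so $\iota(\bar v)$ has degree at most $k$ in $\tau$. The vector $n$ is obtained from it by applying a part of $\mathcal B$, so $n$ has degree at most $2k$ in $\tau$. Lemma~\ref{lem:finite} now gives the bound.
\end{proof}

Together with Lemma~\ref{lem:poly} and Proposition~\ref{prop:subst}, this proves our second main result.

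\begin{Theorem}\label{thm:absolute}
If $\lambda\in K$, the linear systems $\Sigma^0_\lambda$ and $\Sigma^1_\lambda$ are absolutely equivalent globally, by a linear substitution with polynomial coefficients. If $\lambda\notin K$, they are not absolutely equivalent near any pair of points. Consequently, absolute equivalence is undecidable for linear systems of order at most three in four independent variables, with no singular points and with polynomial coefficients over $\mathbb{Q}$ of degree at most one.
\end{Theorem}

\begin{Corollary}
For $\lambda\in K$, the least order of a local absolute equivalence between $\Sigma^0_\lambda$ and $\Sigma^1_\lambda$ is not bounded by any computable function of $\lambda$.
\end{Corollary}

\begin{proof}
By Proposition~\ref{prop:converse}, such a bound would give a computable bound for the degree of some solution of \eqref{Rfc}, whenever one exists. Membership in $K$ could then be decided by linear algebra.
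\end{proof}

\begin{Remark}
One of the two systems can be held fixed. The arguments of this section remain valid when $c$ is a vector of polynomials in $x$. Omit \eqref{input} and substitute $g_0=x_1^\lambda$, $\lambda\in\N$, in \eqref{machine}. Then only $c$ depends on $\lambda$, so $\Sigma^0_\lambda$ does not. Hence there is one linear system $\Sigma^0$ such that no algorithm recognizes the systems that are absolutely equivalent to it.
\end{Remark}

\section{Equivalence of submanifolds}\label{sec:submanifolds}

We now fix the pseudo-group and consider the equivalence of submanifolds at a prescribed point. Write the system \eqref{dual1}, \eqref{dual2} as
\begin{equation}\label{generic}
\sum_Ja_{lJ}(x)\,h_J(x)=\gamma_l,\qquad l=1,\ldots,b'.
\end{equation}
Here $h$ is the vector of unknowns, and $h_J$ runs through its components and their first derivatives. The $\gamma_l$ are constants, and the $a_{lJ}$ are polynomials in $x$ and $\lambda$.

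Let $M$ be the Euclidean space with coordinates $x_1,x_2,z_l,z_{lJ},w_l,\pi_{l1},\pi_{l2}$. Let $\G$ consist of the local transformations
\begin{equation}\label{fixed}
x\mapsto x+x^0,\qquad z\mapsto z+z^0,\qquad w_l\mapsto w_l+H_l(x,z),\qquad
\pi_{li}\mapsto\pi_{li}+\frac{\partial H_l}{\partial x_i}(x,z),
\end{equation}
where $x^0,z^0$ are constant and
\[
H_l(x,z)=m_l(x)+z_l\,k_l(x)+\sum_Jz_{lJ}\,h_J(x)
\]
with arbitrary analytic functions $m_l$, $k_l$ and $h$. The admissible functions $H_l$ are the solutions of a linear constant coefficient system. Thus $\G$ is a Lie pseudo-group. It is transitive and does not depend on $\lambda$.

For $\ve\in\{0,1\}$, let $S^\ve_\lambda\subset M$ be the algebraic surface given as a graph over the $x$-plane by
\begin{equation}\label{surface}
z_l=x_2,\qquad z_{lJ}=\int_0^{x_1}a_{lJ}(x_1',x_2)\,dx_1',\qquad w_l=0,\qquad \pi_{l1}=-\ve\gamma_l,\qquad\pi_{l2}=0.
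\end{equation}
Its \emph{base point} is the point with $x=0$.

\begin{Theorem}\label{thm:surfaces}
The germs of $S^0_\lambda$ and $S^1_\lambda$ at their base points are $\G$-equivalent if and only if $\lambda\notin K$. If $\lambda\in K$, their jets of some finite order are already inequivalent. That order is not bounded by any computable function of $\lambda$.
\end{Theorem}

\begin{proof}
A transformation \eqref{fixed} taking one base point to the other has $x^0=0$ and $z^0=0$. It maps $S^0_\lambda$ to $S^1_\lambda$ exactly when, along $S^0_\lambda$,
\begin{equation}\label{conditions}
H_l=0,\qquad \frac{\partial H_l}{\partial x_1}=-\gamma_l,\qquad \frac{\partial H_l}{\partial x_2}=0.
\end{equation}
By \eqref{surface}, the total derivatives of $H_l$ along the surface are
\[
D_1H_l=\frac{\partial H_l}{\partial x_1}+\sum_Ja_{lJ}h_J,\qquad
D_2H_l=\frac{\partial H_l}{\partial x_2}+k_l+\sum_J(\partial_2z_{lJ})\,h_J.
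\]
So \eqref{conditions} is equivalent to \eqref{generic} together with
\[
k_l=-\sum_J(\partial_2z_{lJ})\,h_J,\qquad m_l=-z_lk_l-\sum_Jz_{lJ}h_J.
\]
The last two equations only define $k_l$ and $m_l$. The first assertion therefore follows from Lemma~\ref{lem:series}.

The $n$-jets of the surfaces are equivalent exactly when \eqref{conditions} can be satisfied modulo terms of degree $n+1$. In that case \eqref{generic} holds modulo terms of degree $n$. For $\lambda\in K$ and large $n$, this is impossible by Lemma~\ref{lem:series}. Finally, for $\lambda\in\N$, the equivalence of the $n$-jets is a finite linear problem over $\mathbb{Q}$. A computable bound on the separating order would therefore decide $K$.
\end{proof}

\begin{Remark}
The signature theorems of \cite[Section~4.1]{V} assume regularity along the submanifolds. The system \eqref{generic} degenerates at $x=0$, and Theorem~\ref{thm:surfaces} does not contradict them. It shows that no refinement of the method can treat all points algorithmically. Theorems~\ref{thm:groups} and~\ref{thm:absolute} show that, once prolongations of arbitrary order are allowed, regularity no longer suffices.
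\end{Remark}

\begin{thebibliography}{99}\small

\bibitem{AP} Abramov S.A., Petkov\v sek M., On polynomial solutions of linear partial differential and ($q$-)difference equations, in Computer Algebra in Scientific Computing, \emph{Lecture Notes in Comput. Sci.} \textbf{7442}, Springer, 2012, 1--11.

\bibitem{Ad} Adler A., Some recursively unsolvable problems in analysis, \emph{Proc. Amer. Math. Soc.} \textbf{22} (1969), 523--526.

\bibitem{A} Arnaldsson \"O., Involutive moving frames, \emph{Differential Geom. Appl.} \textbf{69} (2020), 101603.

\bibitem{C04} Cartan \'E., Sur la structure des groupes infinis de transformations, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{21} (1904), 153--206.

\bibitem{C14} Cartan \'E., Sur l'\'equivalence absolue de certains syst\`emes d'\'equations diff\'erentielles et sur certaines familles de courbes, \emph{Bull. Soc. Math. France} \textbf{42} (1914), 12--48.

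\bibitem{DL} Denef J., Lipshitz L., Power series solutions of algebraic differential equations, \emph{Math. Ann.} \textbf{267} (1984), 213--238.

\bibitem{FO} Fels M., Olver P.J., Moving coframes. II. Regularization and theoretical foundations, \emph{Acta Appl. Math.} \textbf{55} (1999), 127--208.

\bibitem{FLMR} Fliess M., L\'evine J., Martin P., Rouchon P., A Lie--B\"acklund approach to equivalence and flatness of nonlinear systems, \emph{IEEE Trans. Automat. Control} \textbf{44} (1999), 922--937.

\bibitem{GS} Guillemin V., Sternberg S., An algebraic model of transitive differential geometry, \emph{Bull. Amer. Math. Soc.} \textbf{70} (1964), 16--47.

\bibitem{H12} Hilbert D., \"Uber den Begriff der Klasse von Differentialgleichungen, \emph{Math. Ann.} \textbf{73} (1912), 95--108.

\bibitem{KS} Kharlampovich O.G., Sapir M.V., Algorithmic problems in varieties, \emph{Internat. J. Algebra Comput.} \textbf{5} (1995), 379--602.

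\bibitem{KL} Kruglikov B., Lychagin V., Global Lie--Tresse theorem, \emph{Selecta Math.} \textbf{22} (2016), 1357--1411, arXiv:1111.5480.

\bibitem{M} Minsky M.L., \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{OP} Olver P.J., Pohjanpelto J., Differential invariant algebras of Lie pseudo-groups, \emph{Adv. Math.} \textbf{222} (2009), 1746--1792.

\bibitem{OV} Olver P.J., Valiquette F., Moving frames for Lie pseudo-groups: a recursive implementation, arXiv:2608.08249.

\bibitem{SS} Singer I.M., Sternberg S., The infinite groups of Lie and Cartan. I. The transitive groups, \emph{J. Analyse Math.} \textbf{15} (1965), 1--114.

\bibitem{TW} Tsai H., Walther U., Computing homomorphisms between holonomic $D$-modules, \emph{J. Symbolic Comput.} \textbf{32} (2001), 597--617.

\bibitem{U} Umirbaev U., Algorithmic problems for differential polynomial algebras, \emph{J. Algebra} \textbf{455} (2016), 77--92.

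\bibitem{V} Valiquette F., Solving local equivalence problems with the equivariant moving frame method, \emph{SIGMA} \textbf{9} (2013), 029, arXiv:1304.1616.

\end{thebibliography}

\end{document}
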